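\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{Res}
\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pl}{\mathcal{P}}

\begin{document}
\title[Lengths and cusps]{On the length spectrum and the cusps of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the length spectrum of an orientable hyperbolic manifold of finite volume determines the number of its cusps. This was known in dimensions two and three. We compute the functional equations of the Selberg zeta functions attached to differential forms, allowing arbitrary flat manifolds as cusp cross-sections. From these we obtain an asymptotic expansion for the logarithmic derivative of the Ruelle zeta function in the left half-plane. The expansion contains a rational function which depends only on the cohomology of the cusps. This function vanishes for orientable three-manifolds. For orientable manifolds of any other dimension, its residues determine all Betti numbers of the union of the cross-sections.
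\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\h^n$, with $n\ge2$, be a complete, connected hyperbolic manifold of finite volume. Outside a compact set, $X$ consists of $\kappa\ge0$ cusps, whose cross-sections $N_1,\ldots,N_\kappa$ are closed flat manifolds of dimension $m:=n-1$. The \emph{length spectrum} of $X$ is the list of lengths of its primitive closed geodesics, with multiplicities. It does not record holonomy. By the prime geodesic theorem \cite{GW80}, the length spectrum determines $n$. We ask whether it determines $\kappa$.

For closed surfaces, Huber \cite{Hub59} proved that the length spectrum and the Laplace spectrum determine each other. M\"uller \cite{Mul92} treated surfaces of finite area, for which the answer to our question is yes. When $n\ge3$, the Selberg trace formula weights each geodesic by a function of its holonomy, so the lengths alone do not evaluate its geometric side. Nevertheless, Kelmer \cite{Kel14} proved that the length spectrum of a closed hyperbolic manifold determines its Laplace spectrum.

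In \cite{Kel15}, Kelmer considered manifolds with cusps. He showed that the length spectrum determines the volume in every dimension, and the number of cusps when $n\le3$. His method rests on the distribution of the poles of Eisenstein series. These poles occupy a strip whose width grows with $n$, and poles which belong to forms of different degrees may then cancel in any quantity built from lengths alone. To our knowledge, the question has remained open for every $n\ge4$.

In this article we answer it by a method which, for $n\ge4$, needs no information about the distribution of the poles. Put $\rho=m/2$ and $N=N_1\sqcup\cdots\sqcup N_\kappa$, and define
\begin{align*}
b_p=\dim H^p(N,\C),\qquad \beta_p=b_p-b_{p-1}+\cdots+(-1)^pb_0,\qquad \beta_{-1}=0.
\end{align*}
Thus $b_0=\kappa$, and $b_m$ is the number of orientable cusps. The Ruelle zeta function is
\begin{align*}
R_X(s)=\prod_{\gamma}\left(1-e^{-s\ell(\gamma)}\right),\qquad \Re s>m,
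\end{align*}
where $\gamma$ runs over the oriented primitive closed geodesics and $\ell(\gamma)$ is the length of $\gamma$. Our analytic result describes $R_X$ far to the left of its domain of convergence.

\begin{theorem}[Asymptotic expansion of the Ruelle zeta function]\label{Expansion}
The function $R_X'/R_X$ extends meromorphically to $\C$. There exist a polynomial $P_X$ and a constant $\varepsilon>0$ such that
\begin{align*}
\frac{R_X'}{R_X}(-s)=P_X(s)+Q_X(s)+O\left(e^{-\varepsilon|s|}\right)
\ \text{ as }\ s\to\infty\ \text{ with }\ \arg s=\frac{\pi}{4},
\end{align*}
where
\begin{align}\label{DefQ}
Q_X(s)=\sum_{p=0}^{m-1}(-1)^p\beta_p\left(\frac1s+\frac1{s+\rho-p}+\frac1{s+m-p}-\frac1{s+m-2p}\right).
\end{align}
\end{theorem}

The expansion determines $Q_X$, which is therefore an invariant of the length spectrum. This leads to our main theorem.

\begin{theorem}[The length spectrum determines the number of cusps]\label{Main}
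Let $X$ and $X'$ be hyperbolic $n$-manifolds of finite volume whose length spectra agree, apart from at most finitely many lengths. If $n$ is odd and $n\ge5$, assume that the cusps of both manifolds are orientable. Then
\begin{align*}
b_p(N)=b_p(N')\ \text{ for all }\ 0\le p\le m.
\end{align*}
In particular, two orientable hyperbolic manifolds of finite volume with the same length spectrum have the same number of cusps.
\end{theorem}

The manifolds need not be arithmetic, and the cross-sections need not be tori. For orientable $X$ and $n\ge4$, we obtain the formula
\begin{align}\label{Residue}
\kappa=(-1)^{n-1}\res_{s=n-3}Q_X(s).
\end{align}

We use Fried's factorization \cite{Fri86} of $R_X$ into Selberg zeta functions. When all cross-sections are tori, the continuation and the functional equations of these functions are due to Gon and Park \cite{GP10}. We derive the functional equations again, by separation of variables, in order to include all flat cross-sections. The new step is to combine the parabolic terms with the gamma factors of the scattering determinants, and to recover the cohomology of the cusps from what remains. This step gives nothing for orientable three-manifolds. For completeness we include a proof for $n=3$, which follows the ideas of Selberg \cite{Sel90} and Kelmer \cite{Kel15}.

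The plan of the article is the following. In section \ref{prelim} we separate variables in a cusp, compute the gamma factor of the scattering determinant, and state the facts from spectral theory which we quote. Section \ref{secTrace} contains the trace formula for coexact forms. We prove Theorem \ref{Expansion} in section \ref{secExpansion}, and Theorem \ref{Main} in section \ref{secMain}, where we also write out the cases $n=4$ and $n=5$. Section \ref{conclusions} discusses the limits of the method.

\section{Preliminaries}\label{prelim}

We write $\h^n=\{(x,y):x\in\R^m,\ y>0\}$ and $r=\log y$. For $0\le p\le m$ we put $\alpha_p=\rho-p$, and we write $\alpha=\alpha_p$ when $p$ is fixed. The Hodge Laplacian is $\Delta=d\delta+\delta d$, and $\psi$ is the logarithmic derivative of the gamma function. If $X$ is closed, all terms coming from cusps are to be omitted.

\subsection{Zeta functions}

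A loxodromic element $\gamma\in\Gamma$ is conjugate, in the isometry group, to a map $(x,y)\mapsto e^{\ell}(ux,y)$ with $\ell=\ell(\gamma)>0$ and $u=u_\gamma\in\mathrm{O}(m)$. Its centralizer in $\Gamma$ is infinite cyclic, and we denote the length of a generator by $\ell_0(\gamma)$. Define
\begin{align*}
a_p(\gamma)=\frac{\ell_0(\gamma)\,e^{-\rho\ell(\gamma)}\tr\wedge^pu_\gamma}{\det(1-e^{-\ell(\gamma)}u_\gamma)}
\quad\text{ and }\quad
D_p(s)=\sum_{\{\gamma\}}a_p(\gamma)e^{-s\ell(\gamma)},
\end{align*}
where the sum is over all loxodromic conjugacy classes. The series converges absolutely for $\Re s>\rho$, and it is the logarithmic derivative of the Selberg zeta function in degree $p$. Since $\det(1-e^{-\ell}u)=\sum_p(-1)^pe^{-p\ell}\tr\wedge^pu$, we have Fried's identity
\begin{align}\label{Fried}
\frac{R_X'}{R_X}(s)=\sum_{\{\gamma\}}\ell_0(\gamma)e^{-s\ell(\gamma)}=\sum_{p=0}^m(-1)^pD_p(s-\alpha_p).
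\end{align}

\subsection{Differential forms on a cusp}

For each $j$, choose coordinates in which the $j$-th cusp is at $\infty$. Its stabilizer $\Gamma_j$ acts freely and cocompactly on $\R^m$, and $N_j=\Gamma_j\backslash\R^m$. Let $S_q$ be the list, with multiplicities, of the numbers $\mu>0$ such that $\mu^2$ is an eigenvalue of the Laplacian on coexact $q$-forms on $N$. Let $S_{-1}$ be empty, and put $\zeta_q(z)=\sum_{\mu\in S_q}\mu^{-z}$ for $\Re z>m$.

\begin{lemma}\label{ZetaZero}
The function $\zeta_q$ extends meromorphically to $\C$, and $\zeta_q(0)=-\beta_q$. Moreover, $\beta_m=0$ and $\beta_{m-1}=b_m$.
\end{lemma}
\begin{proof}
The heat trace on $q$-forms of a closed flat manifold equals a multiple of $t^{-m/2}$, up to an error which is exponentially small as $t\to0$. Hence the zeta function of its non-zero eigenvalues continues meromorphically and takes the value $-b_q$ at $0$. By the Hodge decomposition, this zeta function, evaluated at $z/2$, is $\zeta_q(z)+\zeta_{q-1}(z)$. The first assertion follows by induction on $q$. Since $S_m$ is empty, $\beta_m=0$, and therefore $b_m=\beta_m+\beta_{m-1}=\beta_{m-1}$.
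\end{proof}

Let $Z=\bigsqcup_j\Gamma_j\backslash\h^n=N\times\R$, and let $A_\mu=-\partial_r^2+\mu^2e^{2r}$, acting on $L^2(\R)$. If $\omega$ is a $q$-form on $N$ of norm one, then the forms $y^{\alpha_q}f(r)\omega$ and $y^{\alpha_q}f(r)\,dr\wedge\omega$ on $Z$ both have norm $\|f\|_{L^2(\R)}$.

\begin{lemma}\label{Separation}
The space of square integrable $p$-forms on $Z$ is the orthogonal sum of the following spaces, where $\omega$ runs over orthonormal bases of eigenforms on $N$.
\begin{enumerate}
\item[i)] The forms $y^\alpha f\omega$, with $\omega$ a harmonic $p$-form. They are coclosed, and $\delta d$ acts on $f$ as $-\partial_r^2+\alpha^2$.
\item[ii)] The forms $y^\alpha f\omega$, with $\omega$ a coexact $p$-form of eigenvalue $\mu^2$. They are coclosed, and $\delta d$ acts on $f$ as $A_\mu+\alpha^2$.
\item[iii)] The forms $y^\alpha f_1\,d\omega/\mu+y^{\alpha+1}f_2\,dr\wedge\omega$, with $\omega$ a coexact $(p-1)$-form of eigenvalue $\mu^2$. The operator $d$ maps them to the closed forms $y^\alpha v\,dr\wedge d\omega/\mu$, and
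\begin{align*}
d(f_1,f_2)=f_1'+\alpha f_1-\mu e^rf_2,\qquad
\delta v=(-v'+\alpha v,\,-\mu e^rv),\qquad
d\delta v=(A_\mu+\alpha^2)v.
\end{align*}
\item[iv)] The forms $y^{\alpha+1}f\,dr\wedge\omega$, with $\omega$ a closed $(p-1)$-form. They are closed.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition is the Hodge decomposition on $N$, applied to the tangential and normal parts of a form. For a $q$-form $\omega$ on $N$ one has
\begin{align*}
d(y^{\alpha_q}f\omega)&=y^{\alpha_q}(f'+\alpha_qf)\,dr\wedge\omega+y^{\alpha_{q+1}}e^rf\,d\omega,\\
d(y^{\alpha_q}f\,dr\wedge\omega)&=-y^{\alpha_{q+1}}e^rf\,dr\wedge d\omega.
\end{align*}
These formulas give $d$. The operator $\delta$ is its adjoint with respect to the measure $dr$.
\end{proof}

\subsection{The scattering determinant}

A harmonic $p$-form $\omega$ on $N_j$ is a $\Gamma_j$-invariant form on $\R^m$ with constant coefficients. The form $y^{s+\alpha}\omega$ is coclosed and has pointwise norm proportional to $y^{\Re s+\rho}$. Summing its pullbacks over $\Gamma_j\backslash\Gamma$ gives the Eisenstein series $E(s,\omega)$, which converges absolutely for $\Re s>\rho$. Its constant terms in the cusps are given by
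\begin{align*}
y^{\alpha}\left(y^s\omega+y^{-s}\Phi_p(s)\omega\right),
\end{align*}
where $\Phi_p(s)$ is an endomorphism of $H^p(N,\C)$. We put $\varphi_p=\det\Phi_p$ and
\begin{align*}
c_p(s)=\pi^\rho\,\frac{(s+\alpha)\,\Gamma(s)}{\Gamma(s+\rho+1)}.
\end{align*}
The matrix $\Phi_p$ extends meromorphically to $\C$, satisfies $\Phi_p(s)\Phi_p(-s)=1$, and is holomorphic and unitary on the imaginary axis; references are given in section \ref{quoted}.

\begin{lemma}\label{Scattering}
One has $\varphi_p(s)=c_p(s)^{b_p}H_p(s)$, where $H_p$ is a general Dirichlet series which converges absolutely for $\Re s>\rho$. There exist $a\ne0$, $t_0\in\R$ and $\varepsilon>0$ such that
\begin{align*}
H_p(s)=ae^{-t_0s}\left(1+O(e^{-\varepsilon\Re s})\right)
\ \text{ and }\ 
\frac{H_p'}{H_p}(s)=-t_0+O(e^{-\varepsilon\Re s})
\ \text{ as }\ \Re s\to\infty.
\end{align*}
\end{lemma}
\begin{proof}
Let $\Lambda_i$ be the translation subgroup of $\Gamma_i$, and let $\iota(z)=z/|z|^2$. Write an element of $\Gamma$ as a map from the coordinates of the $i$-th cusp to those of the $j$-th cusp. If it does not fix $\infty$, it has the form
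\begin{align*}
z\mapsto x_1+e^{-t}u\,\iota(z-x_0),\qquad x_0,x_1\in\R^m,\quad t\in\R,\quad u\in\mathrm{O}(m).
\end{align*}
It pulls $y^{s+\alpha}\omega$ back to a translate of $e^{-(s+\rho)t}\iota^*(y^{s+\alpha}u^*\omega)$.

On the horosphere $y=1$ one has $y\circ\iota=(1+|x|^2)^{-1}$, and the differential of $x\circ\iota$ is
\begin{align*}
\frac1{1+|x|^2}\left(1-\frac{2xx^{T}}{1+|x|^2}\right).
\end{align*}
Since $xx^T$ has rank one, the $p$-th exterior power of the matrix in parentheses is an affine function of $xx^T/(1+|x|^2)$. Its average over the directions of $x$ is therefore the scalar $1-(p/\rho)|x|^2/(1+|x|^2)$. By the beta integral,
\begin{align*}
\int_{\R^m}(1+|x|^2)^{-s-\rho}\left(1-\frac p\rho\,\frac{|x|^2}{1+|x|^2}\right)dx
=\pi^\rho\frac{\Gamma(s)}{\Gamma(s+\rho)}\left(1-\frac p{s+\rho}\right)=c_p(s).
\end{align*}
Unfolding the sum over $\Lambda_i$, we find that the block of $\Phi_p(s)$ from the $j$-th to the $i$-th cusp is
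\begin{align*}
\frac{c_p(s)}{\vol(\R^m/\Lambda_i)}\sum e^{-(s+\rho)t}u^*,
\end{align*}
where the sum is over the double cosets in $\Gamma_j\backslash\Gamma/\Lambda_i$ which do not fix $\infty$. The sum converges absolutely for $\Re s>\rho$, so only finitely many of the exponents $t$ lie below any given bound. The determinant $H_p$ of the matrix $\Phi_p/c_p$ is a series of the same kind. It is not identically zero, because $\varphi_p(s)\varphi_p(-s)=1$. Its first non-zero term gives the stated estimates.
\end{proof}

\subsection{Spectral expansions}\label{quoted}

Let $g_0\in C_c^\infty(\R)$ be even, and define
\begin{align}\label{Test}
h_0(\nu)=\int_\R g_0(t)e^{i\nu t}dt,\qquad h(\nu)=(\nu^2+\alpha^2)h_0(\nu),\qquad g=\alpha^2g_0-g_0''.
\end{align}
Thus $h$ is the Fourier transform of $g$. On $p$-forms, consider the operator
\begin{align*}
\K=\delta d\;h_0\big(\sqrt{\Delta-\alpha^2}\big).
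\end{align*}
It annihilates closed forms, and it acts on coclosed forms as $h(\sqrt{\Delta-\alpha^2})$. By finite propagation speed, its kernel on $\h^n$ is smooth and supported within a bounded distance of the diagonal. Its kernels on $X$ and on $Z$ are obtained by summing over the covering groups.

For an isometry $\gamma$ of $\h^n$, let $\tau(\gamma,z)$ be the trace at $(z,z)$ of the kernel of $\gamma^*\K$. Let $X_Y$ be the manifold $X$ with the regions $y>Y$ removed from its cusps. Write the eigenvalues of $\Delta$ on square integrable coexact $p$-forms on $X$ as $\alpha^2+\nu_j^2$, where $\nu_j\ge0$ or $\nu_j\in i(0,|\alpha|)$.

In addition to the continuation of $\Phi_p$, we quote the following standard facts.
\begin{enumerate}
\item[(a)] The number of $j$ with $|\nu_j|\le T$, and the integral $\int_{-T}^T|(\varphi_p'/\varphi_p)(i\nu)|\,d\nu$, are finite and grow at most polynomially in $T$.
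\item[(b)] The spectral expansion and the Maass--Selberg relation give, as $Y\to\infty$,
\begin{align}\label{Spectral}
\int_{X_Y}\sum_{\gamma\in\Gamma}\tau(\gamma,z)\,dz
=\sum_jh(\nu_j)+b_pg(0)\log Y-\frac1{4\pi}\int_\R h(\nu)\frac{\varphi_p'}{\varphi_p}(i\nu)\,d\nu+\frac{h(0)}4\tr\Phi_p(0)+o(1).
\end{align}
\item[(c)] In $\Re s\ge0$ the function $\varphi_0$ has finitely many poles, all real. Away from them it is bounded in each strip $0\le\Re s\le\sigma$.
\item[(d)] For a constant $C_{m,p}>0$ one has
\begin{align*}
\tau(1,z)=\int_\R h(\nu)\Pl_p(i\nu)\,d\nu,\ \text{ where }\ \Pl_p(s)=\frac{C_{m,p}}{c_p(s)c_p(-s)}.
\end{align*}
\end{enumerate}
For the continuation of $\Phi_p$ and for (a)--(c), see \cite{War79,Mul83,Mul87,GP10}. Some of these sources assume that $X$ is orientable and that its cross-sections are tori. Every $X$ has a finite normal cover of this kind. The spectral expansion and the Maass--Selberg relation for $X$ follow by restricting to the forms which are invariant under the deck group.

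Statement (d) is the Plancherel formula for coexact forms \cite{CH94}. By the reflection formula for the gamma function, $\Pl_p(s)$ is a polynomial when $m$ is even, and a polynomial times $\tan\pi s$ when $m$ is odd.

\section{The trace formula for coexact forms}\label{secTrace}

We evaluate the left-hand side of \eqref{Spectral}. As $\Gamma$ is torsion free, each element other than the identity is loxodromic or parabolic. By (d), the contribution of the identity tends to $\vol(X)\int h(\nu)\Pl_p(i\nu)\,d\nu$.

\subsection{Loxodromic elements}

Write the kernel of $\K$ on $\h^n$ as a matrix $k(x-x',y,y')$ in the orthonormal frame built from $dx_i/y$ and $dy/y$. The action of $\K$ on forms which do not depend on $x$ is described by parts i) and iv) of Lemma \ref{Separation}. Hence
\begin{align*}
\int_{\R^m}k(x,y,y')\,dx=(yy')^\rho g(\log(y/y'))\,\Pi,
\end{align*}
where $\Pi$ is the projection onto the tangential components.

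Let $\gamma(x,y)=e^\ell(ux,y)$. The slab $1\le y<e^{\ell_0}$ is a fundamental domain for the centralizer of $\gamma$, and $\tau(\gamma,\cdot)$ is invariant under dilations. The class of $\gamma$ therefore contributes, in the limit $Y\to\infty$,
\begin{align}\label{Lox}
\ell_0\int_{\R^m}\tr\left(u^*k(e^\ell ux-x,e^\ell,1)\right)dx
=\frac{\ell_0\,e^{\rho\ell}g(\ell)\tr\wedge^pu}{|\det(e^\ell u-1)|}=a_p(\gamma)g(\ell).
\end{align}
Only finitely many classes contribute, since $g_0$ has compact support.

\subsection{Parabolic elements}

Each parabolic element has a unique expression $\sigma^{-1}\gamma\sigma$, with $\gamma\in\Gamma_j\setminus\{1\}$ and $\sigma$ in a fixed set of representatives for $\Gamma_j\backslash\Gamma$. Put
\begin{align*}
W(r)=e^{-mr}\sum_{j=1}^\kappa\int_{N_j}\sum_{\gamma\in\Gamma_j\setminus\{1\}}\tau(\gamma,(x,e^r))\,dx.
\end{align*}
The non-trivial elements of $\Gamma_j$ move each point of $\R^m$ by at least a fixed Euclidean distance, so the integrand vanishes when $e^r$ is small. The preimage of $X_Y$ in $\Gamma_j\backslash\h^n$ differs from $\{y\le Y\}$ only at heights $O(1/Y)$. For large $Y$, unfolding thus shows that the parabolic contribution is $\int_{-\infty}^{\log Y}W(r)\,dr$.

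The operator $A_1$ has the generalized eigenfunctions $v_\nu(r)=K_{i\nu}(e^r)$. By the Kontorovich--Lebedev inversion formula, the kernel of $h(\sqrt{A_1})$ on the diagonal is
\begin{align*}
w(r)=\frac1{\pi^2}\int_\R h(\nu)\,v_\nu(r)^2\,\nu\sinh(\pi\nu)\,d\nu.
\end{align*}
On a space of type iii) we have $\K=\delta\,h_0(\sqrt{A_\mu})\,d$. When $\mu=1$, the trace of its kernel on the diagonal is
\begin{align*}
\tilde w(r)=\frac1{\pi^2}\int_\R h_0(\nu)\,|\delta v_\nu(r)|^2\,\nu\sinh(\pi\nu)\,d\nu.
\end{align*}
The equation $A_1v_\nu=\nu^2v_\nu$ gives
\begin{align}\label{Anomaly}
|\delta v_\nu|^2=(v_\nu'-\alpha v_\nu)^2+e^{2r}v_\nu^2
=(\nu^2+\alpha^2)v_\nu^2+\tfrac12(v_\nu^2)''-\alpha(v_\nu^2)'.
\end{align}
General values of $\mu$ are obtained by translating $r$ by $\log\mu$. Adding the identity element to the sum which defines $W$ produces the kernel of $\K$ on $Z$, so Lemma \ref{Separation} yields
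\begin{align}\label{Modes}
W(r)=b_pg(0)+\sum_{\mu\in S_p}w(r+\log\mu)+\sum_{\mu\in S_{p-1}}\tilde w(r+\log\mu)-Ve^{-mr},
\end{align}
where $V$ is the constant $\vol(N)\tau(1,\cdot)$.

For $\Re z>0$, let $J(z)=\int_\R e^{zr}w(r)\,dr$ and $\tilde J(z)=\int_\R e^{zr}\tilde w(r)\,dr$. For real $z>0$, formula 6.576.4 of \cite{GR07} can be written as
\begin{align}\label{Bessel}
\frac{\nu\sinh(\pi\nu)}{\pi^2}\int_\R e^{zr}v_\nu(r)^2dr
=\frac{2^z\,\Gamma(1+z/2)^2}{2\pi z\,\Gamma(1+z)}\cdot\frac{\nu^2}{\nu^2+z^2/4}\cdot
\left|\frac{\Gamma(1+z/2+i\nu)}{\Gamma(1+i\nu)}\right|^2.
\end{align}
By \eqref{Anomaly} and integration by parts, replacing $v_\nu^2$ by $|\delta v_\nu|^2$ multiplies \eqref{Bessel} by $\nu^2+\alpha^2+z^2/2+\alpha z$. Both expressions grow polynomially in $\nu$. Therefore $e^{zr}w$ and $e^{zr}\tilde w$ are absolutely integrable for every $z>0$.

Let $z\to0^+$. The first factor on the right of \eqref{Bessel} is $(1+z\log2+O(z^2))/(2\pi z)$. The last factor equals $1$ at $z=0$, with derivative $\Re\psi(1+i\nu)$. The middle factor is $1-(z^2/4)/(\nu^2+z^2/4)$, and $(z/2)/(\nu^2+z^2/4)$ tends to $\pi$ times the Dirac measure at $0$. We obtain
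\begin{align}\label{Laurent}
J(z)=\frac{g(0)}z+J_0+o(1)\quad\text{ and }\quad\tilde J(z)=\frac{g(0)}z+J_0+\alpha g_0(0)+o(1),
\end{align}
where
\begin{align*}
J_0=g(0)\log2-\frac{h(0)}4+\frac1{2\pi}\int_\R h(\nu)\psi(1+i\nu)\,d\nu.
\end{align*}

For $\Re z>m$ we may integrate \eqref{Modes} term by term, which gives
\begin{align}\label{Mellin}
\int_{-\infty}^{\log Y}e^{zr}W(r)\,dr
=b_pg(0)\frac{Y^z}z+\zeta_p(z)J(z)+\zeta_{p-1}(z)\tilde J(z)-V\frac{Y^{z-m}}{z-m}-\mathcal E(z,Y).
\end{align}
Here $\mathcal E(z,Y)$ is the integral over $r>\log Y$ of $e^{zr}$ times the two sums in \eqref{Modes}. Those sums are absolutely integrable against $e^{\sigma r}$ for every $\sigma>m$. Hence $\mathcal E(z,Y)$ is entire in $z$, and $\mathcal E(0,Y)\to0$ as $Y\to\infty$. The left-hand side of \eqref{Mellin} is entire as well, so the identity extends to $\Re z>0$.

Now let $z\to0^+$ in \eqref{Mellin}. By Lemma \ref{ZetaZero}, $\zeta_p(0)+\zeta_{p-1}(0)=-b_p$, so the poles cancel. Using \eqref{Laurent}, we find that the parabolic contribution is
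\begin{align}\label{Par}
b_pg(0)\log Y+C_pg(0)+\frac{b_p}4h(0)-\frac1{2\pi}\int_\R h(\nu)\left(b_p\psi(1+i\nu)+\frac{\alpha\beta_{p-1}}{\nu^2+\alpha^2}\right)d\nu+o(1)
\end{align}
as $Y\to\infty$, where $C_p=\zeta_p'(0)+\zeta_{p-1}'(0)-b_p\log2$.

\subsection{The functional equation}

Substituting \eqref{Lox}, \eqref{Par} and the identity term into \eqref{Spectral}, we arrive at the trace formula
\begin{align}\label{Trace}
\sum_{\{\gamma\}}a_p(\gamma)g(\ell(\gamma))
=\sum_jh(\nu_j)+\frac{\tr\Phi_p(0)-b_p}4\,h(0)+\frac1{4\pi}\int_\R h(\nu)M_p(i\nu)\,d\nu,
\end{align}
where
\begin{align}\label{DefM}
M_p(s)=-\frac{\varphi_p'}{\varphi_p}(s)+b_p\big(\psi(1+s)+\psi(1-s)\big)
+\beta_{p-1}\left(\frac1{s+\alpha}-\frac1{s-\alpha}\right)-4\pi\vol(X)\Pl_p(s)-2C_p.
\end{align}
The function $M_p$ is even and meromorphic, and it has no poles on the imaginary axis.

Formula \eqref{Trace} remains valid when, in \eqref{Test},
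\begin{align}\label{Rational}
h_0(\nu)=\prod_{l=0}^L\frac1{\nu^2+s_l^2},\qquad\Re s_l>\rho,
\end{align}
and $L$ is large. Indeed, $g_0$ then has $2L$ continuous derivatives, each of which is $O(e^{-\sigma|t|})$ for some $\sigma>\rho$. We approximate $g_0$ by smoothing and truncation, and pass to the limit using (a) and the absolute convergence of $D_0(\sigma)$.

\begin{lemma}\label{FunctEq}
The function $D_p$ extends meromorphically to $\C$ and satisfies
\begin{align*}
D_p(s)+D_p(-s)=M_p(s).
\end{align*}
Its non-real poles in $\Re s\ge0$ are the points $\pm i\nu_j$ with $\nu_j>0$. The residue at such a point is the multiplicity of the corresponding eigenvalue.
\end{lemma}
\begin{proof}
In \eqref{Rational}, take $s_0=s$ and fix distinct real numbers $s_1,\ldots,s_L$. After multiplication by an even rational function of $s$, the function $h$ becomes
\begin{align*}
h_s(\nu)=\frac1{\nu^2+s^2}+\sum_{l=1}^L\frac{e_l(s)}{\nu^2+s_l^2},
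\end{align*}
where each $e_l$ is even and rational, with real poles only. The function $1/(\nu^2+s^2)$ is the Fourier transform of $e^{-s|t|}/(2s)$. Hence \eqref{Trace} reads
\begin{align*}
\frac{D_p(s)}{2s}=F(s)+\sum_jh_s(\nu_j)+I(s),\ \text{ with }\ I(s)=\frac1{4\pi}\int_\R h_s(\nu)M_p(i\nu)\,d\nu,
\end{align*}
where $F$ is even and rational, with real poles only. The sum over $j$ is even and meromorphic on $\C$. The integral is meromorphic in $\Re s>0$, with real poles only, and we continue it across the imaginary axis by deforming the contour. Taking the residues at $\nu=\pm is$ gives
\begin{align*}
I(s)=I(-s)+\frac{M_p(s)}{2s}\ \text{ for }\ \Re s<0.
\end{align*}
The continued function has no non-zero poles on the imaginary axis. All assertions follow.
\end{proof}

\begin{remark}\rm
The term with $\beta_{p-1}$ in \eqref{DefM} can be checked by duality. If $X$ is orientable, then $D_m=D_0$, $\beta_{m-1}=\kappa$ and $\varphi_m(s)=\pm\varphi_0(s)\big((s-\rho)/(s+\rho)\big)^\kappa$. The term in question cancels the contribution of the last factor, as the equality $M_m=M_0$ requires.
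\end{remark}

\section{Asymptotic expansion of the Ruelle zeta function}\label{secExpansion}

We now prove Theorem \ref{Expansion}. The meromorphic continuation follows from \eqref{Fried} and Lemma \ref{FunctEq}.

Write $F\equiv G$ if there is a polynomial $P$ such that $F-G-P$ decays exponentially along the ray $\arg s=\pi/4$ and along each of its real translates. On these rays, $\tan\pi s$ and $\cot\pi s$ converge exponentially fast. Therefore
\begin{align*}
\Pl_p(s)\equiv0\quad\text{ and }\quad\psi(1-s)=\psi(s)+\pi\cot\pi s\equiv\psi(s).
\end{align*}
The series which defines $D_p$ shows that $D_p(s)\equiv0$. By Lemma \ref{Scattering},
\begin{align*}
\frac{\varphi_p'}{\varphi_p}(s)\equiv b_p\left(\psi(s)-\psi(s+\rho+1)+\frac1{s+\alpha_p}\right).
\end{align*}
We insert these relations into Lemma \ref{FunctEq} and use $b_p-\beta_{p-1}=\beta_p$. The result is
\begin{align*}
D_p(-s)\equiv b_p\big(\psi(s+1)+\psi(s+\rho+1)\big)-\frac{\beta_p}{s+\alpha_p}-\frac{\beta_{p-1}}{s-\alpha_p}.
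\end{align*}
Replacing $s$ by $s+\alpha_p$ and applying \eqref{Fried}, we get
\begin{align}\label{Sum}
\frac{R_X'}{R_X}(-s)\equiv\sum_{p=0}^m(-1)^p\left(b_p\psi(s+\rho-p+1)+b_p\psi(s+m-p+1)-\frac{\beta_p}{s+m-2p}-\frac{\beta_{p-1}}s\right).
\end{align}
Since $b_p=\beta_p+\beta_{p-1}$ and $\beta_{-1}=\beta_m=0$, summation by parts gives
\begin{align*}
\sum_{p=0}^m(-1)^pb_p\psi(z-p+1)=\sum_{p=0}^{m-1}(-1)^p\beta_p\big(\psi(z-p+1)-\psi(z-p)\big)=\sum_{p=0}^{m-1}\frac{(-1)^p\beta_p}{z-p}.
\end{align*}
Using this with $z=s+\rho$ and with $z=s+m$, we see that the right-hand side of \eqref{Sum} equals $Q_X(s)$. This proves Theorem \ref{Expansion}.

\section{Recovering the cusps}\label{secMain}

In this section $X$ and $X'$ are as in Theorem \ref{Main}. For any quantity $F$ attached to a manifold, $[F]$ denotes its value for $X$ minus its value for $X'$.

The function $[R'/R](s)$ is a finite integral combination of functions $\ell/(e^{s\ell}-1)$, so $[R'/R](-s)\equiv0$. By Theorem \ref{Expansion}, $[Q]\equiv0$. A rational function which decays exponentially along a ray is zero, so $[Q]$ is a polynomial. As it vanishes at infinity, we have $[Q]=0$.

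\subsection{The case $n\ne3$}

Put
\begin{align*}
B(x)=\sum_{p=0}^{m-1}(-1)^p[\beta_p]\,x^p.
\end{align*}
We must show that $B=0$. The functions $1/(s+m-j)$, with $j$ real, are linearly independent. We may therefore replace each of them by $x^j$, where $x>0$, in the equation $[Q]=0$. By \eqref{DefQ}, this gives
\begin{align*}
B(1)x^m+(1+x^\rho)B(x)-B(x^2)=0.
\end{align*}
At $x=1$ the equation says that $2B(1)=0$. Consequently,
\begin{align}\label{Mahler}
B(x^2)=(1+x^\rho)B(x).
\end{align}

If $n$ is even, then $\rho$ is not an integer. Comparing the non-integral powers of $x$ in \eqref{Mahler} gives $B=0$.

Let $n\ge5$ be odd, and suppose that $B\ne0$. The terms of highest degree in \eqref{Mahler} show that $\deg B=\rho$. The terms of lowest degree show that $B(0)\ne0$, that is, $[\kappa]\ne0$. The cusps are orientable, so Lemma \ref{ZetaZero} gives $[\beta_{m-1}]=[b_m]=[\kappa]\ne0$. Hence $\deg B=m-1$. It follows that $m-1=m/2$, which is impossible for $m\ge4$. Thus $B=0$.

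\subsection{The case $n=3$}

Here $\rho=1$ and $\deg B\le1$, so \eqref{Mahler} gives $B(x)=[\kappa](1-x)$. It remains to prove that $[\kappa]=0$. By \eqref{Fried},
\begin{align*}
[D_0](s)=[R'/R](s+1)+[D_1](s+1)-[D_2](s+2).
\end{align*}
By Lemma \ref{FunctEq}, the right-hand side has no non-real poles in $\Re s>-1$. Therefore, in degree $p=0$, the two manifolds have the same numbers $\nu_j>0$. Moreover, $[M_0]$ has no non-real poles in $|\Re s|<1$. Denote the zeros of $\varphi_0$ in $\Re s>0$ by $\xi+i\eta$. We conclude that the zeros with $\xi<1$ are the same for $X$ and $X'$, apart from finitely many real ones.

Let $a$ and $t_0$ be as in Lemma \ref{Scattering}, so that $\varphi_0(s)=(\pi/s)^\kappa H_0(s)$ and the numbers $\xi$ are bounded. Multiply $e^{t_0s}\varphi_0(s)$ by the finite Blaschke product which removes its poles in $\Re s>0$. By (c) and Lemma \ref{Scattering}, the result is bounded in the right half-plane. It is holomorphic and of modulus one on the imaginary axis, and its size is $T^{-\kappa}$ at $s=T\to\infty$. It therefore has no singular inner factor, so it is a Blaschke product. Taking the logarithm of its modulus at $s=T$, and its logarithmic derivative at $s=i\nu$, we obtain
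\begin{align}\label{Blaschke}
\sum\frac{2T\xi}{T^2+\eta^2}=\kappa\log T+O(1)
\quad\text{ and }\quad
-\frac{\varphi_0'}{\varphi_0}(i\nu)=\sum\frac{2\xi}{\xi^2+(\nu-\eta)^2}+O(1).
\end{align}

For $\sigma>1$, the function $e^{t_0s}H_0(s)$ is bounded in $\Re s\ge\sigma$ and tends to $a\ne0$ as $s\to+\infty$. Its Blaschke factor for this half-plane is thus bounded away from zero at $s=\sigma+T$ for large $T$. This means that
\begin{align*}
\sum_{\xi>\sigma}\frac{2T(\xi-\sigma)}{T^2+\eta^2}=O_\sigma(1).
\end{align*}
Together with \eqref{Blaschke}, this gives
\begin{align*}
0\le\sum_{\xi\ge1}\frac{2T(\xi-1)}{T^2+\eta^2}\le(\sigma-1)\kappa\log T+O_\sigma(1).
\end{align*}
As $\sigma>1$ is arbitrary, the sum is $o(\log T)$. We now subtract the first formula in \eqref{Blaschke} for $X'$ from that for $X$. The non-real zeros with $\xi<1$ cancel, and we get
\begin{align}\label{Deep}
\Bigg[\sum_{\xi\ge1}\frac{2T}{T^2+\eta^2}\Bigg]=[\kappa]\log T+o(\log T).
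\end{align}

Finally, fix a large $L$ and apply \eqref{Trace} with $p=0$ and
\begin{align*}
h(\nu)=\frac{\nu^2+1}{T^3}\prod_{l=1}^L\frac1{(\nu/T)^2+l^2}=\sum_{l=1}^Lq_l(T)\frac{2lT}{\nu^2+l^2T^2}.
\end{align*}
The coefficients $q_l(T)$ converge as $T\to\infty$. Their sum is $\frac1{2\pi}\int h(\nu)\,d\nu$, which tends to a limit $q>0$. Take the difference of the trace formulas for $X$ and $X'$. Since
\begin{align*}
\frac1{4\pi}\int_\R\frac{2T}{\nu^2+T^2}\cdot\frac{2\xi}{\xi^2+(\nu-\eta)^2}\,d\nu
=\frac{T+\xi}{(T+\xi)^2+\eta^2}=\frac T{T^2+\eta^2}\left(1+O(T^{-1})\right),
\end{align*}
equations \eqref{Blaschke} and \eqref{Deep} show that the scattering determinants contribute $\frac q2[\kappa]\log T+o(\log T)$. The terms with $\psi$ contribute $q[\kappa]\log T+O(1)$. The volume terms contribute $-[\vol]$ times a quantity of exact order $T^2$. All other terms are $O(1)$. It follows first that $[\vol]=0$, and then that $\frac32q[\kappa]=0$.

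This completes the proof of Theorem \ref{Main}.

\subsection{Special cases}

We record two consequences. The first contains formula \eqref{Residue}.

\begin{corollary}[Orientable cusps]\label{Orientable}
If $n\ge4$, then the number of orientable cusps of $X$ is $(-1)^{n-1}\res_{s=n-3}Q_X(s)$. This number is therefore determined by the length spectrum, whether or not $X$ is orientable.
\end{corollary}
\begin{proof}
For $m\ge3$ we have $m-2>\max\{0,\rho-1\}$. The only fraction in \eqref{DefQ} with a pole at $s=m-2$ is then the last one, with $p=m-1$. It contributes the residue $(-1)^m\beta_{m-1}=(-1)^mb_m$.
\end{proof}

\begin{corollary}[Dimensions four and five]
If $X$ is an orientable four-manifold, then
\begin{align*}
Q_X(s)=\kappa\left(\frac1{s+3/2}+\frac1{s-1/2}-\frac1{s-1}\right)+\frac{b_1}{s+1}+\frac{3\kappa-b_1}s
-(b_1-\kappa)\left(\frac1{s+1/2}+\frac1{s+2}\right).
\end{align*}
If $X$ is a five-manifold whose cross-sections are tori, then
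\begin{align*}
Q_X(s)=\kappa\left(\frac1{s-2}-\frac1{s-1}-\frac4{s+1}+\frac7{s+2}-\frac3{s+3}\right).
\end{align*}
\end{corollary}
\begin{proof}
In the first case $(\beta_0,\beta_1,\beta_2)=(\kappa,b_1-\kappa,\kappa)$, and in the second $\beta_p=\binom3p\kappa$. Substitute these values into \eqref{DefQ}.
\end{proof}

\section{Concluding remarks}\label{conclusions}

\subsection{The number of cusps versus their type}

A closed flat $m$-manifold has first Betti number at most $m$, with equality only for the torus. Hence all cross-sections of $X$ are tori if and only if $b_1=m\kappa$. By Theorem \ref{Main}, the length spectrum of an orientable manifold determines whether this is the case. Our argument sees only the Betti numbers of the union $N$. It does not show how they are distributed among the individual cusps.

\subsection{Orientable versus non-orientable cusps}

When $n$ is odd, the polynomial $1-x^\rho$ solves \eqref{Mahler}. Every solution is a constant multiple of it, since the quotient of two solutions is a rational function invariant under $x\mapsto x^2$. For $n=3$ this solution corresponds to a torus cusp, which explains why $Q_X=0$ for orientable three-manifolds.

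For odd $n\ge5$, the same solution describes the one case which we leave open. If the cusps are allowed to be non-orientable, then two manifolds with the same length spectrum have the same number of orientable cusps, by Corollary \ref{Orientable}. They also satisfy
\begin{align*}
[b_0]=[b_1]=(-1)^{\rho+1}[b_\rho]=(-1)^{\rho+1}[b_{\rho+1}],
\end{align*}
and $[b_p]=0$ for all other $p$. We do not know whether this common difference can be non-zero.

\end{document}
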